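\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb,bm}

\title{Exact two-mode dynamics of a dipolar self-induced Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exact two-mode dynamics of a self-induced junction}
\institute{}

\abstract{
We show that a dipolar condensate in a thin, elongated toroidal trap, polarized along the long
axis, forms a self-induced Josephson junction whose links can be made arbitrarily weak.
Starting from the three-dimensional Gross-Pitaevskii equation, we prove that both Josephson
oscillations and self-trapping occur, and that they can last for arbitrarily many periods.
They obey a two-mode model that becomes exact in the weak-link limit and has no fitted
parameters. Because the barriers move with the condensate, the current-phase relation is
$\sin(\phi/2)\cos^{1/3}(\phi/2)$. The model gives explicit periods and self-trapping
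thresholds, and describes a self-induced SQUID that is bistable between $1/3$ and $2/3$ of a
flux quantum.
}

\begin{document}
\maketitle

\section{Introduction}
Two superfluids joined by a weak link exchange particles at a rate fixed by their phase
difference. This effect is well established in superconductors \cite{Tinkham} and in helium
\cite{Avenel}. In Bose-Einstein condensates it has been seen in double wells
\cite{Albiez,Levy} and in rings with two barriers \cite{Ryu}, the analog of a superconducting
quantum interference device (SQUID). Interactions between the atoms add a second regime,
self-trapping, in which the population imbalance never changes sign \cite{Smerzi,Raghavan}.

A dipolar condensate can create its own links. Abad \textit{et al.} \cite{Abad} proposed such
a self-induced Josephson junction (SIJJ) in a circular trap polarized in its plane, and found
both regimes numerically. Their barrier height was only $1.1$ times the chemical potential,
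and a two-mode model (TMM) with fixed modes agreed with the simulations only qualitatively.
They identified the time dependence of the barrier as one cause of the discrepancy, and left
the SQUID configuration open.

Here we show that these limitations disappear when the ring is thin and elongated along the
dipoles. We derive a TMM that contains the motion of the barriers, bound its error, and obtain
from it a proof of Josephson oscillations and self-trapping for the three-dimensional equation.
Later work on the circular SIJJ has been numerical \cite{Abad2,Zajec}. Self-induced links have
also been studied in supersolids \cite{Biagioni,Donelli,Alana} and in vortex cores
\cite{Masalaeva}, where experiments or simulations are compared with models built from
sinusoidal junctions. Rigorous two-mode reductions are known for external wells
\cite{Sacchetti,Bambusi,Goodman}. They start from a linear tunneling doublet, which is absent
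here. To our knowledge, neither a controlled derivation of the dynamics of a SIJJ nor the
Hamiltonian (\ref{H}) below has been given before.

\section{System description}
We take $N$ atoms polarized along $y$ in a hard-wall tube of radius $\ell$. Its center line is
a smooth, simple, closed curve in the $xy$ plane, symmetric under a half turn. Units are such
that $\hbar=2m=1$ and the curve has length $2\pi$. Let $s$ be the arc length,
$\varkappa(s)$ the curvature and $\vartheta(s)$ the angle between the tangent and the $y$
axis. The curve is a racetrack: it is parallel to $y$ except in two bends, $|s-k|<r$, centered
at $k=0$ and $k=\pi$.

A curved guide attracts the atoms with the geometric potential $-\varkappa^2/4$
\cite{Duclos}. We cancel it by setting $V_{\rm t}=\varkappa^2/4$ inside the tube, so that
noninteracting atoms see a flat ring. We also allow a synthetic flux of $f$ quanta, with
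$|f|\le1$. The normalized wave function obeys the Gross-Pitaevskii (GP) equation
\begin{align}
i\partial_t\Psi={}&\big[(-i\nabla-f\nabla s)^2+V_{\rm t}\big]\Psi\nonumber\\
&+8\pi N\big[(a-a_{\rm dd})|\Psi|^2+3a_{\rm dd}\mathcal R|\Psi|^2\big]\Psi .
\label{gp3}
\end{align}
Here $a$ and $a_{\rm dd}$ are the $s$-wave and dipolar lengths, and $\mathcal R$ multiplies
the Fourier transform by $k_y^2/|\mathbf k|^2$. We assume $a\ge a_{\rm dd}$. The interaction
energy is then nonnegative, and the Galerkin method gives global weak solutions that conserve
the norm and do not increase the energy. What follows applies to any such solution.

Let $\chi(\bm\xi)$ be the normalized Dirichlet ground state of the unit disk, $E_\perp$ its
energy and $\gamma=\int\chi^4$. With $\ell\bm\xi$ the transverse position and
$J=1-\ell\xi_1\varkappa$, write
$\Psi=e^{-iE_\perp t/\ell^2}\ell^{-1}J^{-1/2}F(s,\bm\xi,t)$. Define $D=\partial_s-if$ and
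\begin{equation}
g_0=\frac{8\pi\gamma N(a-a_{\rm dd})}{\ell^2},\qquad
g_1=\frac{12\pi\gamma Na_{\rm dd}}{\ell^2}.
\end{equation}

\textbf{Proposition.} \textit{Fix the curve, $f$, $g_0$, $g_1$ and a smooth initial state
$F=\chi\,u(s,0)$. As $\ell\to0$, $F\to\chi u$ in $L^2$, uniformly on bounded time intervals,
where}
\begin{equation}
i\partial_tu=-D^2u+\big[g_0+g_1\sin^2\vartheta(s)\big]|u|^2u .
\label{gp1}
\end{equation}

This coupling is the one known for straight guides \cite{Cai,Bao} and thin circular rings
\cite{Zollner}. We include the argument for a general curve.

\textit{Proof.} The one-body operator acts on $F$ as
$-DJ^{-2}D+\ell^{-2}(-\nabla_\xi^2-E_\perp)$ plus a potential of size $O(\ell)$
\cite{Duclos}. The interaction energy is $B_\ell(|F|^2,|F|^2)/2\gamma$, with
\begin{equation}
B_\ell(n,n')=\int n\,(g_0+2g_1\mathcal R)(n'/J)\,{\rm d}s\,{\rm d}^2\xi .
\end{equation}
Since $0\le\mathcal R\le1$, this form is nonnegative and bounded on $L^2$ uniformly in $\ell$.

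We first find its limit for densities that are radial in $\bm\xi$. By boundedness they may be
taken smooth and compactly supported in the tube. Magnify space by $1/\ell$ around the point
$s$ of the curve. Then $n'/J$ converges locally in $C^1$ to $n'(s,\cdot)$ extended along a
straight cylinder. The kernel of $\mathcal R$ decays as the inverse cube of the distance, and
the magnified tube has volume $O(L)$ within a distance $L\ge1$. Distances beyond $L$ thus
contribute $O(L^{-2})$, uniformly in $\ell$, and the potential converges boundedly to that of
the cylinder. For the cylinder, $\mathbf k$ is normal to the tangent, and the angular average
of $k_y^2/|\mathbf k|^2$ is $\frac12\sin^2\vartheta$. Hence
$B_\ell(n,n')\to\int(g_0+g_1\sin^2\vartheta)\,nn'$.

The energy bounds $F$ in $H^1\subset L^6$ and gives $\|F-\chi u_\ell\|_2=O(\ell)$, where
$u_\ell=\int\chi F\,{\rm d}^2\xi$. Testing the equation with $\chi(\bm\xi)\varphi(s)$ bounds
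$\partial_tu_\ell$ in $H^{-1}$. By the Arzel\`a-Ascoli theorem and interpolation, a
subsequence of $F$ converges to some $\chi u$ in $L^2$ and $L^4$, locally uniformly in time.
The limit of $B_\ell$ shows that $u$ solves (\ref{gp1}). Bounded solutions of (\ref{gp1}) are
unique by Gronwall's inequality, so the whole family converges. $\square$

The term with $g_1$ acts only in the bends. We write it as $G(\rho_0+\rho_\pi)$, where
$\rho_k\ge0$ has unit integral and is supported in $|s-k|\le r$. For large $G$ the bends expel
the atoms and cut the ring into a right arm, $0<s<\pi$, and a left arm, $\pi<s<2\pi$.
Nonlinearities of this concentrated type have been studied in other settings
\cite{Malomed,Cacciapuoti}.

All parameters of the junction follow from one closed, half-filled arm. Let $\Phi>0$ and $Y$
vanish at $0$ and $\pi$ and solve
\begin{align}
&-\Phi''+\tfrac12g_0\Phi^3=\mu\Phi, &&\textstyle\int\Phi^2=1,\\
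&-Y''+(\tfrac32g_0\Phi^2-\mu)Y=U\Phi, &&\textstyle\int\Phi Y=1 .
\label{Y}
\end{align}
The constant $U$ is the derivative of the chemical potential $\mu$ with respect to the
population of the arm, which is the appropriate charging energy \cite{Zapata,Trombettoni}.
With $c=\sqrt2\,\Phi'(0)$ we define
\begin{equation}
\epsilon=\Big(\frac{c^4}{G}\Big)^{1/3},\quad
\Lambda=\frac{U}{2\epsilon},\quad
\eta=\sqrt\epsilon+\sqrt{\frac r\epsilon}.
\end{equation}
For small $g_0$ one has $c\simeq2/\sqrt\pi$ and $U\simeq3g_0/2\pi$. The weak-link limit is
$\eta\to0$, that is, $r\ll\epsilon\ll1$. It can be reached by shortening the bends and
increasing $g_1$. A circular ring, whose bends have length of order one, cannot satisfy it.

\section{Dynamics in the SIJJ}
Let $\Phi_R(s)=e^{if(s-\pi/2)}\Phi(s)$ on the right arm and zero elsewhere, and let
$\Phi_L(s)=\Phi_R(s-\pi)$. Define $Y_R$ and $Y_L$ from $Y$ in the same way. For $j=L,R$, let
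$N_j$ be the fraction of atoms in the straight part of arm $j$, and let
$\phi_j=\arg\langle Y_j,u\rangle$ be its averaged phase. The junction variables are
$Z=N_L-N_R$ and $\phi=\phi_R-\phi_L$. We denote by $\mathcal E$ the conserved energy of
(\ref{gp1}), measured from that of two closed, half-filled arms.

The main result is that $Z$ and $\phi$ are governed by
\begin{align}
H&=\frac\Lambda2Z^2-\frac32\big(W_+^{2/3}+W_-^{2/3}\big),\label{H}\\
W_\pm&=\tfrac12\big[1+\sqrt{1-Z^2}\cos(\phi\pm\pi f)\big].\nonumber
\end{align}
Its small-oscillation frequency at $f=0$ is $\omega_0=2\epsilon\sqrt{1+\Lambda}$.

\textbf{Theorem.} \textit{Fix $g_*$, $M$ and $Z_*<1$. There is a constant $C$, depending only
on them, such that the following holds for $0\le g_0\le g_*$ and $r\le\epsilon\le1/C$. Every
smooth normalized solution of (\ref{gp1}) with $\mathcal E\le M\epsilon$ remains forever
within $C\sqrt\epsilon$, in $H^1$, of the span of $\Phi_L$ and $\Phi_R$. While $|Z|\le Z_*$,}
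\begin{equation}
\dot Z=-2\epsilon\,\partial_\phi H+2\epsilon\Delta_1,\qquad
\dot\phi=2\epsilon\,\partial_ZH+\omega_0\Delta_2 ,
\label{tmm}
\end{equation}
\textit{and over any such time interval of length at most one,}
\begin{equation}
\int\big(|\Delta_1|+|\Delta_2|\big)\,{\rm d}t\le C\eta^{1/3}.
\label{err}
\end{equation}
\textit{If $W_\pm\ge W_*>0$ on that interval, $\eta^{1/3}$ can be replaced by $\eta$, with $C$
depending also on $W_*$.}

The bound (\ref{err}) does not deteriorate at late times. It is also uniform from the Rabi
regime, $\Lambda=0$, to the pendulum regime, $\Lambda\sim1/\epsilon$. The energy condition
allows any initial phase and any imbalance with $\Lambda Z^2$ bounded. Indeed, a normalized
combination of $\Phi_L$ and $\Phi_R$, slightly smoothed at its kinks, has
$\mathcal E=O(g_0Z^2+Gr^4)=O(\epsilon\Lambda Z^2+\epsilon)$.

To describe long times we use the variables $P=\sqrt{1+\Lambda}\,Z$ and $\tau=\omega_0t$.

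\textbf{Corollary.} \textit{Let $\eta\to0$ at fixed $f$, $g_*$ and $M$, with $\Lambda$ tending
to a limit in $[0,\infty]$. Suppose that the initial $(P,\phi)$ tends to a point on a closed
orbit of the limiting Hamiltonian, which contains no equilibrium and avoids $|Z|=1$. For any
prescribed accuracy there is $c_0>0$ such that, once $\eta$ is small, each of the first
$c_0\eta^{-1/3}$ cycles of (\ref{gp1}) reproduces that orbit and its period in $\tau$ to that
accuracy. If $W_\pm>0$ on the orbit, this holds for $c_0\eta^{-1}$ cycles. For sufficiently
small $\ell$, the same is true of the three-dimensional equation (\ref{gp3}).}

Both statements are proved in the next section. We first work out their consequences at $f=0$,
where $W_+=W_-\equiv q^3$.

The mean-field barrier in each bend is, to leading order, $(c^2q/\epsilon)\rho_k(s)$. Its
ratio to $\mu$ thus diverges in the weak-link limit. It also oscillates with $q$, and it
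disappears at $Z=0$, $\phi=\pi$. At zero imbalance $\dot Z=-2\epsilon I(\phi)$, with
\begin{equation}
I(\phi)=2\sin(\phi/2)\cos^{1/3}(\phi/2)
\label{cpr}
\end{equation}
and the real cube root. The current reaches its maximum $2^{-1/3}\sqrt3$ at $\phi=2\pi/3$ and
has infinite slope at $\phi=\pi$. A TMM with fixed modes \cite{Abad,Ananikian} contains only
$\sin\phi$ and $\sin2\phi$, so no choice of its parameters reproduces (\ref{cpr}).

For $\Lambda>0$ the motion reduces to a quadrature. Let
$Q(q)=2\Lambda q^3(1-q^3)-3q^2$. From (\ref{H}),
\begin{align}
\Lambda Z^2&=2(H+3q^2),\label{Zq}\\
\Lambda(1-Z^2)\sin^2\phi&=2\,[Q(q)-H].\label{Sq}
\end{align}
Hamilton's equations give $3q^2\dot q=-\epsilon\Lambda Z\sqrt{1-Z^2}\sin\phi$, and therefore
\begin{equation}
9q^4\dot q^2=4\epsilon^2(H+3q^2)\,[Q(q)-H].
\end{equation}
Start from $\phi=0$ and $0<Z_0<1$, so that $q_0^3=(1+\sqrt{1-Z_0^2})/2$ and $H=Q(q_0)$. Then
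$q$ decreases to the nearest zero $q_1$ of (\ref{Zq}) or (\ref{Sq}). If (\ref{Zq}) vanishes,
$Z$ changes sign and the system performs Josephson oscillations. If (\ref{Sq}) vanishes,
$\phi$ passes through $\pi$ with $Z>0$, and the system is self-trapped with a running phase.
Since $Q(q)>-3q^2$ for $0<q<1$, the second case occurs exactly when $Q$ returns to the value
$H$ at a smaller positive $q$.

Now $Q'=6q[\Lambda q(1-2q^3)-1]$, and $q(1-2q^3)$ has its maximum $3/8$ at $q=1/2$. For
$\Lambda\le8/3$, $Q$ is monotonic and all these orbits are Josephson oscillations. For
$\Lambda>8/3$, $Q$ has a local minimum at the root $q_s<1/2$ of $\Lambda q_s(1-2q_s^3)=1$.
Self-trapping then occurs for $Z_0>Z_c$, where
\begin{equation}
\frac\Lambda2Z_c^2-3\bigg(\frac{1+\sqrt{1-Z_c^2}}2\bigg)^{2/3}
=-q_s^2\,\frac{1-4q_s^3}{1-2q_s^3}.
\end{equation}
The right side is $Q(q_s)<0$, so a root $Z_c<1$ exists in particular for every $\Lambda\ge4$.
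For large $\Lambda$ we find $Z_c\simeq\sqrt{6/\Lambda}$, whereas a sinusoidal junction with
the same $\Lambda$ and $\omega_0$ has $Z_c\simeq2/\sqrt\Lambda$ \cite{Raghavan}. The period is
\begin{equation}
\mathcal T=\frac{3n}{2\epsilon}\int_{q_1}^{q_0}
\frac{q^2\,{\rm d}q}{\sqrt{(H+3q^2)[Q(q)-H]}},
\end{equation}
with $n=4$ for Josephson oscillations and $n=2$ for self-trapping.

For $Z_0\ne Z_c$ these orbits satisfy the hypotheses of the Corollary and have $q>0$. Both
regimes therefore occur in the same three-dimensional junction, selected by the initial
imbalance, and they last for at least $c_0/\eta$ periods.

\section{Two-mode model}
We now prove the Theorem and the Corollary. Below, $C$ and $O(\cdot)$ depend only on $g_*$,
$M$ and $Z_*$, and norms without a subscript are $L^2$ norms.

Absorb a factor $e^{-i\mu t}$ into $u$, and set $n_0=(|\Phi_L|^2+|\Phi_R|^2)/2$ and
$A=-D^2+g_0n_0-\mu$. Then
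\begin{align}
i\partial_tu&=Au+g_0(|u|^2-n_0)u+G\sum_k\rho_k|u|^2u,\label{eqA}\\
\mathcal E&=\langle u,Au\rangle+\frac{g_0}2\big\||u|^2-n_0\big\|^2
+\frac G2\sum_k\int\rho_k|u|^4 .\label{E}
\end{align}
With Dirichlet conditions at $0$ and $\pi$, $A$ has the ground states $\Phi_L$ and $\Phi_R$,
of energy zero. By continuity in $g_0\in[0,g_*]$, its gap and $c$ are bounded above and below.

The constant $U$ is the minimum of $\int[y'^2+(\frac32g_0\Phi^2-\mu)y^2]$ over Dirichlet
functions with $\int\Phi y=1$, attained at $y=Y$. This functional is at least
$g_0\int\Phi^2y^2$, so $g_0/\pi\le U\le g_0\int\Phi^4$. The gap and (\ref{Y}) then give
$Y=\Phi+O(g_0)$ in $C^1$. Multiplying (\ref{Y}) by $\Phi$ gives $U=g_0\int\Phi^3Y$. Both
$\Phi$ and $Y$ are symmetric about $\pi/2$.

We decompose
\begin{equation}
u=u_0+w,\quad u_0=\psi_L\Phi_L+\psi_R\Phi_R,\quad\langle\Phi_j,w\rangle=0,
\end{equation}
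and introduce the scaled amplitudes in the links, $z_k=c\,u(k)/\epsilon=c\,w(k)/\epsilon$. The
kinks of the modes give
\begin{align}
Au_0&=-c\sum_kb_k\,\delta(s-k),\label{kink}\\
b_{0,\pi}&=\big(e^{\mp i\pi f/2}\psi_R+e^{\pm i\pi f/2}\psi_L\big)/\sqrt2 .
\end{align}
Since $u_0$ vanishes at the links,
\begin{align}
\langle u,Au\rangle&=\langle w,Aw\rangle-2\epsilon\sum_k{\rm Re}\,\bar b_kz_k,\label{split}\\
\langle\Phi_j,Au\rangle&=-\epsilon T_j,
\end{align}
where $T_{R,L}=(e^{\pm i\pi f/2}z_0+e^{\mp i\pi f/2}z_\pi)/\sqrt2$.

These formulas suggest the result. A short link has energy
$\epsilon(\frac12|z|^4-2{\rm Re}\,\bar bz)$, which is minimal at
$z=\zeta(b)\equiv b/|b|^{2/3}$, with value $-\frac32\epsilon|b|^{4/3}$. A link amplitude that
adjusts to the phase difference is also familiar from the Ginzburg-Landau theory of double
junctions \cite{Barash}. The difficulty is that (\ref{eqA}) has no dissipation, and waves
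emitted by a link return to it. We must show that $z_k$ follows $\zeta(b_k)$ nonetheless.

\textit{Step 1: bounds from the energy.} With $\nu_j=|\psi_j|^2-\frac12$, we claim that at all
times
\begin{equation}
\|w\|_{H^1}^2+g_0\nu_j^2\le C\epsilon,\quad|z_k|\le C,\quad|\dot\psi_j|\le C\sqrt\epsilon ,
\label{apriori}
\end{equation}
and that throughout bend $k$
\begin{equation}
c\,u(s)/\epsilon=z_k+O(\eta).
\label{flat}
\end{equation}

Equation (\ref{E}) bounds $u$ in $H^1$, so $\epsilon|z_k|\le C$. Subtract from $w$ a function
that has the same values at the links, is orthogonal to the $\Phi_j$, and has $H^1$ norm
$O(\epsilon\sum|z_k|)$. The Dirichlet gap applies to the difference and yields
\begin{equation}
\langle w,Aw\rangle\ge C^{-1}\|w\|_{H^1}^2-C\epsilon\sum_k|z_k| .
\end{equation}
Write the last term of (\ref{E}) as $\frac\epsilon2\sum\sigma_k^4$, where
$\sigma_k=(c/\epsilon)(\int\rho_k|u|^4)^{1/4}$. Inside a bend,
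\begin{equation}
|u(s)-u(k)|\le Cr+\sqrt r\,\|w'\| .
\label{osc}
\end{equation}
As $r\le\epsilon$, this gives
$\epsilon|z_k|\le\epsilon\sigma_k+C\epsilon+C\sqrt\epsilon\,\|w\|_{H^1}$. From (\ref{E}) and
(\ref{split}) we obtain
\begin{align}
&C^{-1}\|w\|_{H^1}^2+\frac{g_0}2\big\||u|^2-n_0\big\|^2+\frac\epsilon2\sum_k\sigma_k^4
\nonumber\\
&\qquad\le C\epsilon\Big(1+\sum_k\sigma_k\Big)+C\sqrt\epsilon\,\|w\|_{H^1}.
\end{align}
By Young's inequality each term on the left is $O(\epsilon)$. This bounds $w$ and $z_k$, and
(\ref{osc}) gives (\ref{flat}). On arm $j$ we have
$|u|^2-n_0=\nu_j|\Phi_j|^2+O(\sqrt\epsilon)$, which bounds $g_0\nu_j^2$. Finally,
$\Phi_j=O(r)$ in the bends, so projecting (\ref{eqA}) gives
$i\dot\psi_j=-\epsilon T_j+O(\sqrt\epsilon)$. This proves the claim and the first assertion of
the Theorem.

\textit{Step 2: the barriers follow the modes.} We claim that in $L^2$ of any unit time
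interval,
\begin{equation}
\|z_k-\zeta(b_k)\|+\|w'(k\pm r,\cdot)\|\le C\eta^{1/3}.
\label{slave}
\end{equation}
The argument combines the time Fourier transform used in local smoothing estimates \cite{KPV}
with the monotonicity of the cubic term.

Take $k=0$ and drop this index. Let $b_*$ be the value of $b$ at one point of the interval,
and let $z_*=\zeta(b_*)$. Choose a smooth cutoff $0\le\beta(t)\le1$, equal to one on the
interval and supported in an interval of length three. On its support
$b=b_*+O(\sqrt\epsilon)$. Choose also a smooth $\beta_1(s)$, equal to one for $|s|\le1$ and
supported in $|s|<2$. Set
\begin{equation}
v=\beta\beta_1w,\quad h_1=\beta(z-z_*),\quad h_3=\beta(|z|^2z-b_*).
\end{equation}
Note that $\|h_3\|\le C\|h_1\|\le C$. By (\ref{eqA}), (\ref{kink}) and Step 1, $v$ satisfies
on the whole $(s,t)$ plane
\begin{equation}
i\partial_tv+v''=S\equiv c\,\rho\,h_3+c\,b_*\beta\,[\rho-\delta(s)]+S_1 .
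\label{S}
\end{equation}
The remainder $S_1$ has compact support and consists of three terms. The first has space-time
$L^2$ norm $O(\sqrt\epsilon)$, and collects the derivatives of the cutoffs, $\dot u_0$, and
the terms containing $f$, $\mu$ or $g_0$. The second is $\rho(s)\,O(\eta)$ and comes from
(\ref{flat}). The third is $\delta(s)\,O(\sqrt\epsilon)$ and comes from $b-b_*$.

Denote the unitary Fourier transform in time by a hat, with $i\partial_t\to\omega$. Let
$\kappa^2=-\omega$ with ${\rm Re}\,\kappa\ge0$. Because $v$ has compact support in $s$,
\begin{equation}
2\kappa\,\hat v(s)=-\int e^{-\kappa|s-s'|}\hat S(s')\,{\rm d}s'
\label{green}
\end{equation}
for both signs of $\omega$. The kernel has modulus at most one. By the Cauchy-Schwarz
inequality and Plancherel's theorem, $S_1$ therefore contributes $O(\eta)$ in
$L^2({\rm d}\omega)$. The second term of (\ref{S}) contributes $O(r|\kappa\hat\beta|)$, whose
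norm is $O(r)$. At $s=0$ we have $v=\epsilon(h_1+\beta z_*)/c$, and (\ref{green}) becomes
\begin{equation}
\frac{2\epsilon}{c^2}\,\kappa\,\hat h_1+\lambda\,\hat h_3=X,\qquad\|X\|\le C\eta .
\label{key}
\end{equation}
Here $\lambda=\int\rho\,e^{-\kappa|s|}{\rm d}s$ obeys $|\lambda|\le1$ and
$|1-\lambda|\le r|\kappa|$.

Multiply (\ref{key}) by the conjugate of $\hat h_1$ and use ${\rm Re}\,\kappa\ge0$:
\begin{equation}
{\rm Re}\,\overline{\hat h_1}\,\hat h_3\le|\hat h_1||X|+r\,|\kappa\hat h_1||\hat h_3| .
\end{equation}
Equation (\ref{key}) also gives $|\kappa\hat h_1|\le C(|\hat h_3|+|X|)/\epsilon$. Integrating
over $\omega$ and using $r/\epsilon\le\eta$, we find
\begin{equation}
{\rm Re}\int\bar h_1h_3\,{\rm d}t\le C\eta\,\|h_1\| .
\end{equation}
On the other hand, $b_*=|z_*|^2z_*$, and direct expansion shows that
\begin{equation}
{\rm Re}\,\bar h_1h_3\ge\tfrac12\big(|z|^2+|z_*|^2\big)|h_1|^2\ge\tfrac14|h_1|^4 .
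\label{mono}
\end{equation}
As $h_1$ is supported in an interval of length three, $\|h_1\|^4\le C\eta\|h_1\|$. Hence
$\|h_1\|\le C\eta^{1/3}$. Since $\zeta$ is H\"older continuous with exponent $1/3$, this
bounds the first term of (\ref{slave}).

For the second term, differentiate (\ref{green}) at $s=\pm r$. The factor $\kappa$ cancels and
the kernel again has modulus at most one. The same estimates give
$\|v'(\pm r,\cdot)\|\le C(\|h_3\|+\eta)$, which proves (\ref{slave}). If $|b_*|$ is bounded
below, the first inequality of (\ref{mono}) gives $\|h_1\|\le C\eta$. In that case $\zeta$ is
also Lipschitz near $b_*$, so (\ref{slave}) holds with $\eta$ in place of $\eta^{1/3}$.

\textit{Step 3: the populations.} The continuity equation gives
$\dot N_R=-2\,{\rm Im}\,[\bar uDu]_{r}^{\pi-r}$. At $s=r$ we use (\ref{flat}) and
\begin{equation}
Du=\frac c{\sqrt2}\,e^{-i\pi f/2}\psi_R+w'(r)+O(\sqrt\epsilon).
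\end{equation}
Treating the other three ends in the same way, we get
\begin{equation}
\dot N_j=-2\epsilon\,{\rm Im}(\bar\psi_jT_j)
+\epsilon\,O\Big(\eta+\sum_{k,\pm}|w'(k\pm r)|\Big).
\label{Ndot}
\end{equation}
By orthogonality, $N_j=|\psi_j|^2+O(\epsilon)$.

\textit{Step 4: the phases.} Fix an arm and drop the index $j$ on $\psi$, $\nu$ and $T$. Let
$\alpha=\langle Y_j,u\rangle$, so that $\alpha=\psi+O(g_0\sqrt\epsilon)$, and let
$\Gamma=g_0\langle|\Phi_j|^2Y_j,w\rangle=O(g_0\sqrt\epsilon)$. Equation (\ref{Y}), together
with $U=g_0\int\Phi^3Y$ and $Y'(0)=\Phi'(0)+O(g_0)$, gives
\begin{equation}
\langle Y_j,Au\rangle=-\epsilon T-\Gamma+O(g_0\epsilon).
\end{equation}
Expanding the nonlinear term to first order in $w$ gives
\begin{align}
g_0\langle Y_j,(|u|^2-n_0)u\rangle={}&U\nu\psi+2\psi\,{\rm Re}(\bar\psi\Gamma)\nonumber\\
&+O\big(g_0|\nu|\sqrt\epsilon+g_0\epsilon\big).
\end{align}
By (\ref{apriori}) both errors are $O(\epsilon\sqrt{g_0})$. The bends contribute $O(r)$ to
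$i\dot\alpha$. In particular $\dot\alpha=O(\sqrt\epsilon)$.

For $|Z|\le Z_*$, $|\psi|$ is bounded below. In $\dot\phi_j=-{\rm Re}(i\dot\alpha/\alpha)$ we
may then replace $1/\alpha$ by $1/\psi$, with error $O(g_0\epsilon)$. The two terms containing
$\Gamma$ combine into $-2\nu\,{\rm Re}(\bar\psi\Gamma)/|\psi|^2=O(\epsilon\sqrt{g_0})$. This
cancellation is the reason for averaging the phase with $Y$. We are left with
\begin{equation}
\dot\phi_j=-U(N_j-\tfrac12)+\epsilon\,{\rm Re}\frac{T_j}{\psi_j}+O(\epsilon\sqrt{g_0}+r).
\label{phidot}
\end{equation}
The error is $O(\eta\omega_0)$, because $g_0\le2\pi\epsilon\Lambda$ and $r\le\eta\epsilon$.

\textit{Step 5: Hamiltonian form.} Let $K=\frac32\sum_k|b_k|^{4/3}$, which is a $C^1$ function
of $\psi_L$ and $\psi_R$. If $z_k=\zeta(b_k)$, then $T_j=\partial K/\partial\bar\psi_j$. For
$\psi_j=\sqrt{N_j}\,e^{i\phi_j}$ this means
\begin{equation}
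2\,{\rm Im}(\bar\psi_jT_j)=\frac{\partial K}{\partial\phi_j},\qquad
{\rm Re}\frac{T_j}{\psi_j}=\frac{\partial K}{\partial N_j}.
\end{equation}
In (\ref{Ndot}) and (\ref{phidot}), replace $z_k$ by $\zeta(b_k)$, and then replace
$\psi_{L,R}$ by $\sqrt{(1\pm Z)/2}\,e^{i\phi_{L,R}}$, from which it differs by
$O(\sqrt\epsilon)$. By (\ref{slave}), the errors integrate to $O(\epsilon\eta^{1/3})$ over a
unit interval, or to $O(\epsilon\eta)$ if $W_\pm\ge W_*$. After the replacement
$|b_{0,\pi}|^2=W_\mp$. Subtracting the equations of the two arms gives (\ref{tmm}) and
(\ref{err}), with $H=\Lambda Z^2/2-K$. $\square$

\textit{Proof of the Corollary.} Equations (\ref{tmm}) read
${\rm d}P/{\rm d}\tau=-\partial_\phi H+\Delta_1$ and
${\rm d}\phi/{\rm d}\tau=\partial_PH+\Delta_2$. The remainders integrate to at most
$C\eta^{1/3}(\omega_0+\tau_2-\tau_1)$ over $[\tau_1,\tau_2]$, and $\omega_0\le C\sqrt\epsilon$.
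Near the orbit, $H(P,\phi)$ converges in $C^1$ to the limiting Hamiltonian. Thus
$|H(\tau)-H(0)|=O(\eta^{1/3}(1+\tau))$, which confines the motion to a thin band around the
orbit as long as $\eta^{1/3}\tau$ is small.

Suppose that the assertion fails. Then there is a sequence of inaccurate cycles, starting at
times $\tau_n$ with $\eta_n^{1/3}\tau_n\to0$. By the Arzel\`a-Ascoli theorem, a subsequence of
the shifted trajectories converges to a solution of Hamilton's equations on the limiting
orbit. That orbit is a $C^1$ curve traversed with continuous nonzero speed, so the solution is
unique up to a time shift. This contradicts the inaccuracy. If $W_\pm>0$ on the orbit, the
same argument applies with $\eta$ in place of $\eta^{1/3}$.

For each junction the time window is finite, and $Z$ and $\phi$ depend continuously on the
wave function in $L^2$. The Proposition therefore carries the result over to (\ref{gp3}).
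$\square$

\section{Extension to a SQUID}
A nonzero flux gives the two links different phases, $\phi\pm\pi f$. At $\phi=0$ the atoms
cross them in opposite directions, which is the out-of-phase situation raised in
ref.~\cite{Abad}. The Theorem covers this case without change.

For $|f|<1$ the point $Z=\phi=0$ is stationary. The mixed second derivative of $H$ vanishes
there, and
\begin{equation}
\partial_\phi^2H=\frac{1+2\cos\pi f}{3\cos^{2/3}(\pi f/2)},\quad
\partial_Z^2H=\Lambda+\frac{\cos\pi f}{\cos^{2/3}(\pi f/2)} .
\end{equation}
The plasma frequency is $2\epsilon(\partial_\phi^2H\,\partial_Z^2H)^{1/2}$. For
$\Lambda\ge2^{-1/3}$ this state is a minimum of $H$ for $|f|<2/3$ and a saddle just beyond.
Shifting $\phi$ by $\pi$ is equivalent to shifting $f$ by one. The states $\phi=0$ and
$\phi=\pi$ are thus both minima in the window $1/3<f<2/3$, whose limits do not depend on the
parameters of the junction. A SQUID with sinusoidal links needs a loop inductance to be
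bistable \cite{Tinkham}. Here the response of the barriers is enough.

The current at zero imbalance is $[I(\phi+\pi f)+I(\phi-\pi f)]/2$. At $f=1/2$ it has period
$\pi$. With $\sin\phi=\tanh x$ and $|\phi|<\pi/2$, it equals
\begin{equation}
2^{1/3}\,\frac{\sinh(x/3)}{\cosh^{2/3}x}.
\end{equation}
The maximum lies at $\tanh^2(x/3)=(\sqrt{17}-3)/4$ and is about $27\%$ of the critical current
at zero flux. For two identical sinusoidal links it would be zero.

\section{Conclusions}
We have proved that a toroidally confined dipolar condensate can sustain Josephson
oscillations and self-trapping across links created only by its interactions. In a thin
racetrack polarized along its arms, the two-mode description is asymptotically exact once the
barriers are allowed to follow the condensate. This replaces the usual tunneling energy by its
power $2/3$, which changes the current-phase relation, raises the self-trapping threshold and
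makes the associated SQUID bistable.

The results concern the mean-field equation, with $\ell\to0$ taken before the weak-link limit.
They give a lower bound on the duration of self-trapping and do not show that it is permanent.
They do not cover the thick circular trap of ref.~\cite{Abad}, where vortices take part in the
dynamics \cite{Abad2}. The limit requires $(a-a_{\rm dd})/a_{\rm dd}=O(r\epsilon^3)$, and we
have not determined how closely an experiment could approach it.

\end{document}
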